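# One normal form for Milnor's moduli space of quadratic rational maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milnor proved that the fixed-point multipliers identify the moduli space of quadratic rational maps with $\mathbb C^2$, and that in these coordinates $\mathrm{Per}_n(\eta)$ is an algebraic curve of degree $\nu(n)/2$. We derive both results from the single normal form $\mu z/(z^2+bz+1)$. The first proof needs neither the holomorphic index formula nor a division into cases. The second rests on the fact that, at $b=\infty$, the equations of a periodic orbit split into linear factors. It also gives the leading form of the equation of $\mathrm{Per}_n(\eta)$ as an explicit product.

## 1. Statements and earlier work

Let $\mathrm{Rat}_2$ be the complex manifold of quadratic rational maps, and let $\mathcal M_2$ be its quotient by Möbius conjugation. A map $f\in\mathrm{Rat}_2$ has three fixed points, counted with multiplicity. The elementary symmetric functions $\sigma_1,\sigma_2,\sigma_3$ of their multipliers are holomorphic conjugacy invariants. Put $\sigma=(\sigma_1,\sigma_2)$.

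The central result of Milnor's paper [M1] is the following (Lemma 3.1 there).

**Theorem A.** *The identity $\sigma_3=\sigma_1-2$ holds, and $\sigma$ induces a biholomorphism $\mathcal M_2\to\mathbb C^2$. Thus the three multipliers determine the conjugacy class, and are subject to no other restriction.*

Its companion (Lemma 3.5 and Theorem 4.2 of [M1]) concerns the set $\mathrm{Per}_n(\eta)\subset\mathbb C^2$ of classes having a cycle of exact period $n$ and multiplier $\eta\ne1$. Define $\nu(n)$ by
$$\sum_{m\mid n}\nu(m)=2^n.$$
Call $f$ *$n$-generic* if all $2^n+1$ fixed points of the iterate $f^n$ are simple.

A subset $S\subset\mathbb Z/n$ is *primitive* if its $n$ translates are distinct. Sorting subsets by their least period shows that there are $\nu(n)$ primitive subsets. A *necklace* is a primitive subset up to translation. For $i\in S$, the *gap* $k_i$ is the least $k\ge1$ with $i+k\in S$. Finally, put
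$$Q_k(s_1,s_2)=\prod_{j=1}^{k-1}\Big(s_2-2s_1\cos\frac{2\pi j}{k}\Big),\qquad Q_1=1.$$

**Theorem B.** *For each $n\ge1$ there is a unique polynomial $P_n(s_1,s_2,\eta)$ such that, for every $n$-generic $f$,*
$$P_n(\sigma(f),\eta)=\prod_C(\lambda_C-\eta),\tag{1}$$
*where $C$ runs over the cycles of exact period $n$ and $\lambda_C$ is the multiplier. Moreover:*

*(a) For $\eta\neq1$, the zero set of $P_n(\cdot,\eta)$ is $\mathrm{Per}_n(\eta)$.*

*(b) For every $\eta\in\mathbb C$, the polynomial $P_n(\cdot,\eta)$ has degree exactly $\nu(n)/2$.*

*(c) For $n\ge2$ and every $\eta$, its homogeneous part of top degree is*
$$H_n=\prod_{\text{necklaces }S}\ \prod_{i\in S}Q_{k_i}.$$

As in [M1, Corollary D.2], the equation $P_n(\cdot,1)=0$ defines $\mathrm{Per}_n(1)$. As in Milnor's proof of his Theorem 4.2, degrees are counted with multiplicity. Section 4 recovers his interpretation of the degree in terms of the Mandelbrot set.

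### Earlier proofs

The simplest earlier proof of Theorem A that I know is Milnor's, which remains the standard one (see for example [H, §2]). It obtains $\sigma_3=\sigma_1-2$ from the holomorphic index formula, treating multiple fixed points separately. It then uses one normal form for maps with at least two fixed points, and another for maps with only one.

A second approach normalizes the critical points, passes through a singular surface, and then changes coordinates ([M1, §6 and Appendix C], [M2]). Silverman [S] extended the theorem to schemes over $\mathbb Z$. We work over $\mathbb C$, as Milnor does.

The simplest earlier proof of the degree formula that I know is also Milnor's. It has three stages.

1. The curves are shown to be algebraic. This is outlined in [M1, Appendix D]; see also [S].
2. Estimates on Cantor Julia sets show that, for $n\ge2$, they avoid the point at infinity of the line of quadratic polynomials.
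3. Their intersections with that line are counted. For general $\eta$ this uses curves of periodic points, their cyclic quotients, and a cohomological degree computation.

Milnor also conjectured an exact description of the points at infinity of $\mathrm{Per}_n(\eta)$, after his Lemma 4.1. These points were analysed by Epstein [E, §§4 and 6], who in particular excluded the ideal point $\langle1,1,\infty\rangle$. Intersection numbers at infinity are known in terms of limbs of the Mandelbrot set; see [E] and Kiwi–Rees [KR], who build on Stimson's thesis.

### What is new

The contribution is the proofs.

* In Theorem A, one computation gives the relation, injectivity and surjectivity for all maps at once.
* In Theorem B, one application of the implicit function theorem, followed by Liouville's theorem, replaces all three stages above.
* The same calculation gives the product in (c). I have not seen this formula elsewhere, though I do not claim its consequences at infinity as new.

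The normal form itself is old. It is Milnor's "mixed normal form" [M1, Appendix C] after $z\mapsto1/z$, and he records the value of $\sigma_1$ for it. Epstein [E, §3] notes that every class has such a representative, and uses it together with a second normal form.

Continuing orbits from a limit in which they are labelled by symbols is the "anti-integrable limit" idea of Aubry and Abramovici [AA]. Gorbovickis [G] and Zhang [Z] use related degenerations to compute multipliers of periods one and two.

The proofs of Theorems A and B use no result from these papers.

## 2. Proof of Theorem A

**The normal form.** Every $f\in\mathrm{Rat}_2$ has a fixed point with nonzero multiplier. Otherwise its fixed points would be simple and critical, giving three distinct critical points, whereas $f$ has only two.

Take *any* fixed point with multiplier $\mu\ne0$. It has a second preimage, distinct from itself. Move the fixed point to $0$ and this preimage to $\infty$. Then $f(z)=\mu z/(az^2+bz+1)$ with $a\ne0$. Rescaling $z$ makes $a=1$, so $f$ is conjugate to some
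$$g_{\mu,b}(z)=\frac{\mu z}{z^2+bz+1}.$$
This map has degree two for all $\mu\neq0$ and all $b$. Conjugation by $z\mapsto-z$ changes $b$ to $-b$.

**The computation.** The fixed points of $g_{\mu,b}$, with multiplicity, are $0$ and the roots $u,v$ of
$$q(z)=z^2+bz+1-\mu.$$
Since $g_{\mu,b}'(z)=\mu(1-z^2)/(z^2+bz+1)^2$, their multipliers are
$$\mu,\qquad \frac{1-u^2}{\mu},\qquad\frac{1-v^2}{\mu}.$$
We have $u^2+v^2=b^2-2(1-\mu)$ and $(1-u^2)(1-v^2)=q(1)q(-1)=(2-\mu)^2-b^2$. Hence
$$\sigma_1=\mu-2+\frac{4-b^2}{\mu},\qquad \sigma_3=\mu-4+\frac{4-b^2}{\mu}.\tag{2}$$
So $\sigma_3=\sigma_1-2$. The multipliers of a map with $\sigma(f)=s=(s_1,s_2)$ are therefore the roots of
$$\chi_s(t)=t^3-s_1t^2+s_2t-(s_1-2).$$

**The bijection.** Let $s\in\mathbb C^2$. Since $s_1$ and $s_1-2$ cannot both vanish, $\chi_s$ has a root $\mu\ne0$. Any map with $\sigma(f)=s$ has a fixed point of multiplier $\mu$, so it is conjugate to some $g_{\mu,b}$. By (2),
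$$b^2=\mu^2-(s_1+2)\mu+4.\tag{3}$$
This determines $b$ up to sign, and hence determines the conjugacy class.

Conversely, choose $b$ satisfying (3), and put $s'=\sigma(g_{\mu,b})$. Then $s_1'=s_1$ by (2). Also $0=\chi_{s'}(\mu)-\chi_s(\mu)=(s_2'-s_2)\mu$, so $s'=s$.

Thus $\sigma:\mathcal M_2\to\mathbb C^2$ is a bijection. This is everything established in the proof of [M1, Lemma 3.1].

**The quotient structure.** For completeness we check that the topology and the holomorphic functions also agree. Let $U\subset\mathbb C^2$ be such that $\sigma^{-1}(U)$ is open. Let $\phi:U\to\mathbb C$ be such that $\phi\circ\sigma$ is holomorphic. We must show that $U$ is open and $\phi$ is holomorphic.

Fix $s^\circ\in U$ and a root $\mu^\circ\ne0$ of $\chi_{s^\circ}$, of multiplicity $m$. Choose $b^\circ$ by (3). For $s$ near $s^\circ$, the polynomial $\chi_s$ has exactly $m$ roots $\mu$ near $\mu^\circ$, counted with multiplicity. For each of them, (3) has a solution $b$ near $b^\circ$. Hence $s=\sigma(g_{\mu,b})\in U$, and $U$ is open.

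The holomorphic function $\phi(\sigma(g_{\mu,b}))$ is even in $b$. By (3) it is therefore a holomorphic function $G(\mu,s_1)$ near $(\mu^\circ,s_1^\circ)$. It equals $\phi(s)$ at each of the $m$ roots. Integrating over a small circle around $\mu^\circ$ gives
$$\phi(s)=\frac1{2\pi i\,m}\oint G(t,s_1)\,\frac{\chi_s'(t)}{\chi_s(t)}\,dt,$$
which is holomorphic in $s$. ∎

## 3. Proof of Theorem B

For $n=1$ take $P_1(s,\eta)=-\chi_s(\eta)$. It has degree one in $s$, because the coefficients $\eta^2+1$ and $-\eta$ of $s_1$ and $s_2$ never vanish together. In particular, for $\mu\ne0$ the curve $\mathrm{Per}_1(\mu)$ is the line
$$L_\mu:\qquad s_2=(\mu+\mu^{-1})s_1-\mu^2-2\mu^{-1}.$$
We use $s_1$ as a coordinate on it. The lines $L_\mu$ with $0<|\mu|<1$ have pairwise distinct slopes.

From now on $n\ge2$. We construct $P_n$ as an entire function, and then find its growth along these lines.

### 3.1 The function $P_n$ and its zeros

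The maps that are not $n$-generic form the zero set of the discriminant of the homogeneous fixed-point equation of $f^n$. This is a proper analytic subset of the connected manifold $\mathrm{Rat}_2$, since $z^2$ is $n$-generic.

Off this subset, the coefficients of the right side of (1), as a polynomial in $\eta$, are holomorphic in $f$. They are bounded near every point of $\mathrm{Rat}_2$, because $|\lambda_C|\le\|f'\|_\infty^n$ in the spherical metric. By Riemann's extension theorem they extend holomorphically to $\mathrm{Rat}_2$. The extensions are conjugacy invariant by continuity, so by Theorem A they are entire functions of $s$. This defines $P_n$. Uniqueness follows from the density of $n$-generic maps.

To prove (a), fix $f$ and $\eta\ne1$, and choose $n$-generic maps $f_j\to f$. A cycle of $f$ of exact period $n$ and multiplier $\eta$ persists under perturbation. It gives a factor of (1) for $f_j$ that tends to $0$, while the other factors stay bounded. So $P_n(\sigma(f),\eta)=0$.

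Conversely, suppose $P_n(\sigma(f),\eta)=0$. Along a subsequence, $f_j$ has a point $z_j$ of exact period $n$ whose multiplier tends to $\eta$, and $z_j$ tends to a point $z$. Then $z$ is a fixed point of $f^n$ with multiplier $\eta\ne1$, so $f_j^n$ has only one fixed point near $z$. If $f^m(z)=z$ with $0<m<n$, then $z_j$ and $f_j^m(z_j)$ would be two such points. Hence $z$ has exact period $n$. This proves (a).

### 3.2 The cycles far out on $L_\mu$

**Lemma 1.** *Fix $\mu$ with $0<|\mu|<1$. If $s\in L_\mu$ and $|s_1|$ is large, the maps with $\sigma(f)=s$ are $n$-generic, and their cycles of exact period $n$ are indexed by the necklaces $S$. As $s_1\to\infty$,*
$$\frac{\lambda_S}{s_1^{|S|}}\ \longrightarrow\ \prod_{i\in S}Q_{k_i}(1,\mu+\mu^{-1})\ \neq\ 0 .$$

*Proof.* Choose $b$ by (3) and put $\varepsilon=b^{-2}$, so that $1/\varepsilon\sim-\mu s_1$. In the coordinate $w=1/(bz)$, the map $g_{\mu,b}$ becomes
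$$h(w)=\frac1\mu\Big(w+1+\frac\varepsilon w\Big).$$
For $\varepsilon\ne0$, a vector $(w_i)\in\mathbb C^{\mathbb Z/n}$ satisfies $h(w_i)=w_{i+1}$ for all $i$ exactly when
$$w_i\,\ell_i=-\varepsilon\quad\text{for all }i,\qquad\text{where }\ \ell_i=1+w_i-\mu w_{i+1}.\tag{4}$$

*Solutions at $\varepsilon=0$.* For any subset $S\subset\mathbb Z/n$, consider the linear system
$$w_i=0\quad(i\in S),\qquad \ell_i=0\quad(i\notin S).$$
Its matrix is $I-\mu N$, where each row of $N$ is zero or has a single nonzero entry, equal to $1$. This matrix is invertible because $|\mu|<1$.

Write $[d]=(1-\mu^d)/(1-\mu)$, so that $[d+1]=1+\mu[d]$. Let $d_i\ge0$ be least with $i+d_i\in S$. If $S=\varnothing$, take $d_i=\infty$ and $\mu^\infty=0$. The solution of the linear system is
$$w_i=-[d_i].$$
At this solution, the other factor in each equation (4) is nonzero:
$$w_i=-[d_i]\ne0\quad(i\notin S),\qquad \ell_i=1+\mu[d_{i+1}]=[k_i]\ne0\quad(i\in S).\tag{5}$$
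Thus different subsets give different solutions. Moreover, the Jacobian matrix of (4) there is $I-\mu N$ with its rows multiplied by the nonzero numbers (5). It is therefore invertible.

*Solutions for small $\varepsilon$.* By the implicit function theorem these solutions continue to $2^n$ distinct solutions $w^S(\varepsilon)$ of (4). For $\varepsilon\neq0$ a solution is determined by its coordinate $w_0$. So the points $w^S_0(\varepsilon)$ and $\infty$ are $2^n+1$ distinct fixed points of $h^n$. They are therefore all its fixed points, and all are simple.

By uniqueness of the continuation, $h(w_0^S)=w_1^S=w_0^{S-1}$. Hence the cycles of exact period $n$ correspond to the necklaces.

*Multipliers.* We have $h'(w)=(1-\varepsilon/w^2)/\mu$. For $i\notin S$, (5) gives $h'(w_i)\to1/\mu$. For $i\in S$, (4) and (5) give
$$h'(w_i)=\frac1\mu\Big(1-\frac{\ell_i^2}{\varepsilon}\Big)\sim[k_i]^2s_1 .$$
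A primitive $S$ is nonempty, so $n-|S|=\sum_{i\in S}(k_i-1)$. Multiplying around the cycle, we obtain
$$\frac{\lambda_S}{s_1^{|S|}}\longrightarrow\prod_{i\in S}\frac{[k_i]^2}{\mu^{k_i-1}}\ne0 .$$
Finally,
$$\frac{[k]^2}{\mu^{k-1}}=\prod_{\zeta^k=1,\ \zeta\ne1}\frac{(\mu-\zeta)(\mu-\zeta^{-1})}{\mu}=Q_k(1,\mu+\mu^{-1}).\qquad∎$$

### 3.3 From the lines to the plane

**Lemma 2.** *Let $F$ be entire on $\mathbb C^2$, and let $D\ge-1$ be an integer. Suppose that $F=O(|s_1|^D)$ as $s_1\to\infty$ on all but finitely many of the lines $L_\mu$ with $0<|\mu|<1$. The constants may depend on $\mu$. Then $F$ is a polynomial of degree at most $D$. For $D=-1$ this means $F=0$.*

*Proof.* We use induction on $D$. If $D=-1$, then $F$ vanishes on these lines by Liouville's theorem. Their union is nonempty and open, because the roots of $\chi_s$ vary continuously with $s$. So $F=0$.

If $D\ge0$, choose one of these lines, with affine equation $A=0$. By Liouville's theorem, $F$ agrees on it with a polynomial $p(s_1)$ of degree at most $D$. Thus $G=(F-p(s_1))/A$ is entire. The other lines have different slopes, so on each of them $A$ is a nonconstant affine function of $s_1$. Hence $G=O(|s_1|^{D-1})$ on them. Apply the induction hypothesis to $G$. ∎

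### 3.4 Conclusion

Put $D=\nu(n)/2$. Complementation permutes the $\nu(n)/n$ necklaces, so
$$\sum_{\text{necklaces}}|S|=\sum_{\text{necklaces}}(n-|S|)=D .$$
The second sum is the degree of $H_n$.

In Lemma 1 every $\lambda_S$ tends to infinity, so $\lambda_S-\eta\sim\lambda_S$ for each fixed $\eta$. Multiplying over all necklaces gives
$$\frac{P_n(s,\eta)}{s_1^{D}}\longrightarrow H_n(1,\mu+\mu^{-1})\qquad\text{as }s_1\to\infty\text{ on }L_\mu,\quad0<|\mu|<1 .$$
By Lemma 2, $P_n(\cdot,\eta)$ is a polynomial of degree at most $D$. Its homogeneous part of degree $D$ agrees with $H_n$ at the infinitely many points $(1,\mu+\mu^{-1})$. It therefore equals $H_n$, which is nonzero. This proves (b) and (c).

Since $P_n$ has bounded degree in $\eta$, interpolation in $\eta$ shows that it is a polynomial in all three variables. ∎

## 4. Consequences

**Small periods.** For $n=2,3,4$, the gap sequences of the necklaces give the following leading forms.

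| $n$ | gap sequences | $H_n$ |
|---|---|---|
| 2 | $(2)$ | $s_2+2s_1$ |
| 3 | $(3),\ (1,2)$ | $(s_2+s_1)^2(s_2+2s_1)$ |
| 4 | $(4),\ (1,3),\ (1,1,2)$ | $s_2^2(s_2+s_1)^2(s_2+2s_1)^2$ |

These agree with the formulas computed by machine in [H, §2].

For $n=2$, the multiplier of the unique 2-cycle must be $2\sigma_1+\sigma_2$ plus a constant. The map $z^2$ has $\sigma=(2,0)$ and a 2-cycle of multiplier $4$, so the constant is $0$. This is [M1, Lemma 3.6].

**Points at infinity.** In Milnor's compactification $\mathbb C^2\subset\mathbb{CP}^2$, the ideal point $\langle\zeta,\zeta^{-1},\infty\rangle$ is the point at infinity of slope $\zeta+\zeta^{-1}$. The following contains his Lemma 4.1 and the conjecture stated after it.

**Corollary.** *For $n\ge2$ and every $\eta$, the points at infinity of $\mathrm{Per}_n(\eta)$ are exactly the points $\langle\zeta,\zeta^{-1},\infty\rangle$ with $\zeta$ a root of unity of order $q$, where $1<q\le n$.*

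*Proof.* The points at infinity are the zeros of $H_n$. Every gap is at most $n$. Each $k$ with $2\le k\le n$ occurs as a gap, in the primitive set obtained by deleting $k-1$ consecutive elements from $\mathbb Z/n$. ∎

**The Mandelbrot set.** Milnor also describes $\nu(n)/2$ as the number of hyperbolic components of period $n$ in the Mandelbrot set. This equality is a classical fact about the family $z^2+c$, and was not used above. We recall its derivation.

By the theorem of Douady and Hubbard [DH], the multiplier of the attracting cycle maps each such component conformally onto the unit disk. So the components correspond to the parameters $c$ for which $0$ has exact period $n$.

Put $R_0=0$ and $R_n=R_{n-1}^2+c$. Then $R_n\in\mathbb Z[c]$ is monic of degree $2^{n-1}$, and its roots are the parameters for which $0$ has period dividing $n$. These roots are simple, by Gleason's argument: they are algebraic integers and $-1/2$ is not, so $R_n'=2R_{n-1}R_{n-1}'+1$ cannot vanish at them. Sorting the $2^{n-1}$ roots by exact period gives the count $\nu(n)/2$.

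**Reducedness.** Let $n\ge2$. By (c), $P_n(\cdot,\eta)$ is monic in $s_2$, of degree $\nu(n)/2$. Also $\sigma(z^2+c)=(2,4c)$. For $|\eta|<1$, the Douady–Hubbard theorem and (a) give $\nu(n)/2$ distinct roots $c$ of $P_n(2,4c,\eta)$. The discriminant in $c$ is therefore a polynomial in $\eta$ with no zero in the unit disk.

It follows that $P_n(\cdot,\eta)$ has no repeated factor when $|\eta|<1$, and none for all but finitely many other $\eta$. For these values, $\nu(n)/2$ is also the degree of the reduced curve.
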